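# Optimal goodness-of-fit tests for the $p_1$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p_1$ model is the standard baseline for directed networks with degree heterogeneity and reciprocity. How to test whether it fits a network has been a problem since the model appeared in 1981. The model is nonlinear, it has $2n+2$ parameters, and in a sparse network these need not be consistently estimable.

We approach the problem with residual cycle counts. A cancellation among quadrilaterals gives each pair of nodes a residual whose mean is exactly zero for all parameter values. We prove that cycle counts of these residuals are asymptotically equivalent to those an oracle would compute from the true edge probabilities. The result holds from bounded average degree to dense networks, allows severe degree heterogeneity, and needs no lower bound on individual degrees.

This has three consequences. First, we obtain a goodness-of-fit statistic with limiting null $N(0,1)$ whenever the average degree diverges, however slowly. Second, we find the phase transition for detecting communities in the $p_1$ model with its exact constant, and reach it in polynomial time. Third, for sparse networks with two communities below the transition, we consistently estimate the oracle likelihood ratio itself. The resulting test is asymptotically as good as the Neyman–Pearson test that knows all $2n+2$ parameters.

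## 1 Introduction

Nodes in a directed network differ in how many ties they send and receive, and ties tend to be returned. A basic question is whether these effects explain the network, or whether further structure such as communities is present.

Let $A$ be the adjacency matrix of a directed network on $n$ nodes. In the $p_1$ model of Holland and Leinhardt (1981), the dyads $(A_{ij},A_{ji})$, $i<j$, are independent, and for $x,y\in\{0,1\}$,
$$
\mathbb P(A_{ij}=x,A_{ji}=y)=K_{ij}\exp\{x(\gamma+\alpha_i+\beta_j)+y(\gamma+\alpha_j+\beta_i)+xy\rho\}. \tag{1.1}
$$
Here $K_{ij}$ is the normalizing factor. Write $\theta$ for the vector of all parameters and $P_\theta$ for the law of $A$.

Goldenberg et al. (2010) single out as a major problem of this model "the lack of standard asymptotics to assist in the development of goodness-of-fit procedures". Estimation has recently seen much progress. Feng, Jin, Tian and Yan (2026), henceforth FJTY, give a rate-optimal estimator of $\rho$, and Feng, Tian and Yan (2026) estimate the other parameters. Both take the model as given. FJTY leave open how to justify the model for a given network, and how to analyze its extension to several communities.

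We study three questions.

- *Limiting null.* Is there a goodness-of-fit statistic whose limiting law is free of $\theta$?
- *Sharp phase transition.* Exactly how strong must communities be for a test to reject the model?
- *Optimal power.* How much power is lost because $\theta$ is unknown?

Earlier work follows three routes.

First, one may condition on the sufficient statistics and simulate with a Markov basis (Petrović, Rinaldo and Fienberg, 2010; Gross, Petrović and Stasi, 2017). This calibrates a chosen statistic. It does not say which statistic to choose or what power it has.

Second, one may plug in estimates of the node parameters. Dzemski (2019) does so for a transitivity test in a dense probit model with reciprocity. See Lei (2016) and Jin, Ke, Tang and Wang (2025) for block models. The estimation error affects the null distribution, and when degrees are bounded no consistent estimates exist.

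Last, signed cycles are known to be powerful in block models. Against an Erdős–Rényi null, they reach the Kesten–Stigum threshold and optimal power (Mossel, Neeman and Sly, 2015; Banerjee, 2018; Banerjee and Ma, 2017). Thresholds of this type are also known for recovering communities with degree corrections or edge labels (Gulikers, Lelarge and Massoulié, 2018; Stephan and Massoulié, 2022). The work closest to ours is Jin, Ke and Luo (2021), who allow unknown and severe degree heterogeneity. They treat undirected networks with a rank-one mean and diverging degrees, and they find the order of the detection boundary. The mean of the $p_1$ model is not of low rank, because of the factors $K_{ij}$.

### 1.1 RCC: a residual cycle count approach to goodness of fit

An oracle who knows $\theta$ would center each dyad at its mean, multiply the centered values around a cycle, and sum over cycles. We replace the centered dyads by residuals that use no parameters.

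The construction has two steps. We first apply the cancellation trick of FJTY to the quadrilaterals through one fixed dyad. This gives a residual with mean exactly zero, although in a sparse network it may be very noisy. We then use a separate small set of reference nodes for each position in the cycle. The errors at different positions are then independent, and we show that they disappear in the sum. We call the sum the *Residual Cycle Count* (RCC).

Our contributions are as follows. (1) RCC is asymptotically equivalent to the oracle statistic, with an explicit shift under alternatives (Theorem 1). (2) It has limiting null $N(0,1)$ and has power against general departures from the model (Theorems 2–3). (3) For an explicit signal strength $\lambda_n$, one adaptive test detects any fixed number of communities when $\liminf\lambda_n>1$. Two balanced communities are detectable if and only if $\liminf\lambda_n\ge1$ (Theorem 4). (4) Below this threshold, in sparse networks, RCC attains the exact error of the oracle likelihood ratio test (Theorem 5).

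**Organization and notation.** Section 2 defines the alternatives and the oracle statistic. Section 3 states the results, Section 4 proves them, and Section 5 discusses what remains open. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\otimes$ for the Kronecker product. All parameters may depend on $n$. Positive constants $c,C$ may change from line to line.

## 2 Preliminary: dyad types, communities and signed cycles

For $a\in\{00,10,01,11\}$, let $A^a_{ij}$ indicate that $(A_{ij},A_{ji})=a$, with $A^a_{ii}=0$. Let $a'$ be the reversed type, so that $(A^a)'=A^{a'}$. From now on $a$ and $b$ range over $\{10,01,11\}$. For a network with independent dyads, put
$$
\Omega^a=\mathbb EA^a,\quad K=\mathbb EA^{00},\quad W^a=A^a-\Omega^a,\quad W^{00}=A^{00}-K,\quad \widetilde\Omega^a_{ij}=\Omega^a_{ij}/K_{ij}.
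$$

Let $\mu_i=e^{\gamma/2+\alpha_i}$, $\nu_i=e^{\gamma/2+\beta_i}$ and $\eta_i=\mu_i\nu_i$. Replacing $(\mu,\nu)$ by $(t\mu,\nu/t)$, we arrange that $\|\mu\|=\|\nu\|$. Set
$$
u^{10}=\mu,\quad u^{01}=\nu,\quad u^{11}=e^{\rho/2}\eta,\qquad M^a_{ij}=u^a_iu^{a'}_j,\qquad \Lambda_a=\max\{1,\|u^a\|^2\}.
$$
The $p_1$ model says that $\widetilde\Omega^a=M^a$. We write a general model as
$$
\widetilde\Omega^a_{ij}=M^a_{ij}(1+h^a_{ij}),\qquad h^a_{ij}=h^{a'}_{ji},\quad h^a_{ii}=0. \tag{2.1}
$$
This includes the low-rank extension proposed in Section 6 of FJTY. The main example is the following.

**Definition 1.** Fix $q\ge2$ and a probability vector $\pi$ with $q$ positive entries. Let $H_a$ be $q\times q$ matrices with $H_{a'}=H_a'$ and $H_a\pi=0$. The *$q$-community $p_1$ model* $Q_\theta$ draws unobserved labels $z_1,\dots,z_n$ independently from $\pi$, and then uses (2.1) with $h^a_{ij}=H_a(z_i,z_j)$.

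The condition $H_a\pi=0$ is the usual one that keeps the degrees from revealing the labels. For *two balanced communities*, the $z_i$ are uniform signs, $h^{10}_{ij}=\kappa z_iz_j$ and $h^{11}_{ij}=\tau z_iz_j$.

A *weight* is a triple $F=(F_a)$ of real square matrices of one fixed size, with $F_{a'}=F_a'$. Scalars are allowed. Its scale is $|F|=\max_a\sqrt{\Lambda_a}\,\|F_a\|$. For $m\ge3$, the oracle signed cycle count is
$$
S_m(F)=\sum_{i_1,\dots,i_m\,(dist)}\operatorname{tr}(G_{i_1i_2}G_{i_2i_3}\cdots G_{i_mi_1}),\qquad G_{ij}=\sum_aF_aW^a_{ij}.
$$

Let $\Sigma^{ab}_{ij}$ be the covariance of $A^a_{ij}$ and $A^b_{ij}$ **under $P_\theta$**. Define the symmetric matrices
$$
\Gamma(F,\tilde F)=\sum_{a,b}\Sigma^{ab}\otimes F_a\otimes\tilde F_b,\qquad \Gamma(F)=\Gamma(F,F).
$$
The *signal strength* of $Q_\theta$ is
$$
\lambda_n=\|\Gamma(F^*)\|,\qquad F^*_a=\operatorname{diag}(\pi)^{1/2}H_a\operatorname{diag}(\pi)^{1/2}. \tag{2.2}
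$$
For two balanced communities, $F^*$ is the scalar weight $(\kappa,\kappa,\tau)$ times a rank-one projection, and we identify the two.

## 3 Main results

### 3.1 Residuals from a local cancellation trick

Fix $m\ge3$, a constant $c_0>0$, and a small $\delta$. Independently of $A$ and of the other nodes, send each node to one of $2m$ reference sets $B_1,B_1^\circ,\dots,B_m,B_m^\circ$ with probability $\delta$ each, and otherwise to the core $I$. For a reference set $B$ and distinct $i,j\in I$, define
$$
U^a_{ij}(B)=\sum_{k,\ell\in B}A^{00}_{ik}A^a_{\ell k}A^{00}_{\ell j},\qquad V^a_{ij}(B)=\sum_{k,\ell\in B}A^a_{ik}A^{00}_{\ell k}A^a_{\ell j},
$$
$$
D^a_{ij}(B)=A^a_{ij}U^a_{ij}(B)-A^{00}_{ij}V^a_{ij}(B).
$$
Write $\mathbb E_*$ for expectation given the split. Then
$$
\mathbb E_*D^a_{ij}(B)=\sum_{k\ne\ell\in B}K_{ij}K_{ik}K_{\ell k}K_{\ell j}\big(\widetilde\Omega^a_{ij}\widetilde\Omega^a_{\ell k}-\widetilde\Omega^a_{ik}\widetilde\Omega^a_{\ell j}\big), \tag{3.1}
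$$
which vanishes under the $p_1$ model.

We call $(B_t,B_t^\circ)$ fold $t$. Its pilot set $B_t^\circ$ supplies the normalization. Suppressing $t$ on the left, let
$$
\hat U^a_{ij}=\max\Big\{U^a_{ij}(B_t^\circ),\ c_0^2\sum_{k,\ell\in B_t^\circ}A^a_{\ell k},\ 1\Big\},\qquad \hat M^a_{ij}=V^a_{ij}(B_t^\circ)/\hat U^a_{ij},
$$
and put $\hat K_{ij}=(1+\sum_a\hat M^a_{ij})^{-1}$ and $\hat\Omega^a_{ij}=\hat K_{ij}\hat M^a_{ij}$. The residuals and covariance estimates of fold $t$ are
$$
R^{a,t}_{ij}=\sum_b(1_{a=b}-\hat\Omega^a_{ij})\frac{D^b_{ij}(B_t)}{\hat U^b_{ij}},\qquad
\hat\Sigma^{ab,t}_{ij}=(1_{a=b}-\hat\Omega^a_{ij})\hat K_{ij}\frac{V^b_{ij}(B_t)}{\hat U^b_{ij}}.
$$
With $i_{m+1}=i_1$, the RCC statistic and its variance estimate are
$$
T_m(F)=\sum_{i_1,\dots,i_m\in I\,(dist)}\operatorname{tr}\prod_{t=1}^m\Big(\sum_aF_aR^{a,t}_{i_ti_{t+1}}\Big),
$$
$$
\hat v_m(F)=\sum_{i_1,\dots,i_m\in I\,(dist)}\operatorname{tr}\prod_{t=1}^m\Big(\sum_{a,b}(F_a\otimes F_b)\hat\Sigma^{ab,t}_{i_ti_{t+1}}\Big).
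$$
For $j<m$, the statistics $T_j$ and $\hat v_j$ use the first $j$ folds. For fixed $m$, all of them are computable in polynomial time.

**Lemma 1.** *Under the $p_1$ model, $\mathbb E\,T_m(F)=0$ for every $n$, $\theta$, $m$ and $F$.*

Indeed, given the split, the $m$ factors in each term use disjoint sets of dyads. Each factor has mean zero, by (3.1) and the independence of the pilot.

**Remark 1.** The identity behind (3.1) underlies the tetrad methods of Charbonneau (2017) and Graham (2017), as well as FJTY. Feng, Tian and Yan (2026) use ratios of the form $V/U$ to estimate node parameters. Using a separate fold for each nuisance factor follows an idea of Newey and Robins (2018). What is new here is the residual built from these ingredients and its equivalence to the oracle.

### 3.2 Regularity conditions

Throughout, every law under consideration satisfies
$$
\text{(C1):}\quad K_{ij}\ge c_0\ \ (i\ne j),\qquad c_0\le1+h^a_{ij}\le1/c_0,\qquad \|\mu\|\|\nu\|\ge c_0,
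$$
$$
\text{(C2):}\quad \epsilon_n:=\max_a\|u^a\|_\infty/\sqrt{\Lambda_a}\to0.
$$
We take $\delta\to0$ slowly enough that $\epsilon_n/\delta\to0$. For example, $\delta=1/\log n$ works whenever $\epsilon_n=o(1/\log n)$.

The first part of (C1) allows dense networks. The last part holds if the average number of one-way edges per node is bounded below. Condition (C2) says that no single node dominates. It holds if $\max_a\|u^a\|_\infty\to0$, which is the sparsity condition of FJTY in our normalization. If the $\alpha_i$ and $\beta_i$ are bounded, the conditions cover the whole range $c/n\le e^\gamma\le C$ and $e^{\rho+2\gamma}\le C$.

We call the network *sparse* if $p_n:=\max_a\|M^a\|_\infty\to0$. For the model of Definition 1 we also assume
$$
\text{(C3):}\quad \max_a\Big(\|H_a\|_\infty\max_{i\ne j}M^a_{ij}\Big)\to0.
$$
This holds automatically if the network is sparse or if $\lambda_n$ is bounded (see Section 4.5). So it is no restriction near the phase transition.

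### 3.3 Equivalence to the oracle and the limiting null

Let $\bar U^a_{ij}$ and $\bar V^a_{ij}$ be the means of $U^a_{ij}(B_1)$ and $V^a_{ij}(B_1)$ over both the split and the data, given $i,j\in I$. The *fitted model* has odds $\bar M^a_{ij}=\bar V^a_{ij}/\bar U^a_{ij}$, which do not depend on $\delta$. Write $\bar K,\bar\Omega^a,\bar\Sigma^{ab},\bar\Gamma$ for the corresponding quantities of that model. The lack of fit is
$$
\Delta^a=\Omega^a-\bar\Omega^a,\qquad \Delta(F)=\sum_a\Delta^a\otimes F_a .
$$
Let $s_n\ge1$ be any sequence with $\|h^a\|_\infty\le s_n/\sqrt{\Lambda_a}$ for all $a$.

**Theorem 1** (Oracle equivalence). *Consider model (2.1) and fix $m\ge3$. For any sequence of nonrandom weights,*
$$
T_m(F)=S_m(F)+\operatorname{tr}\Delta(F)^m+o_P(s_n^m|F|^m),\qquad \hat v_m(F)=\operatorname{tr}\bar\Gamma(F)^m+o_P(|F|^{2m}).
$$
*Under the $p_1$ model, $\Delta(F)=0$ and $\bar\Gamma=\Gamma$, and we may take $s_n=1$.*

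Define $\psi_m(F)=T_m(F)/\sqrt{2m|\hat v_m(F)|}$.

**Theorem 2** (Normality). *Under the $p_1$ model, if $m\ge4$ is even and $\|\Gamma(F)\|/\max_a\|F_a\|^2\to\infty$, then $\psi_m(F)\to N(0,1)$ in law. In particular, this holds for any fixed $F$ with $F_{10}\ne0$ when $\|\mu\|\|\nu\|\to\infty$.*

A simple choice is the weight $F^\circ$ with $F^\circ_{10}=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $F^\circ_{11}=0$. Let $\sigma_1\ge\sigma_2$ be the leading singular values of $\widetilde\Omega^{10}$, and let $\mathrm{SNR}=\sigma_2/\sqrt{\sigma_1}$. Below, *in the double limit* means that first $n\to\infty$ and then $m\to\infty$ through even values. We write $z_\alpha$ for the upper $\alpha$-quantile of $N(0,1)$, where $0<\alpha<1/2$.

**Theorem 3** (General alternatives). *Consider a sparse model (2.1) with $\|\mu\|\|\nu\|\to\infty$. If $\liminf\mathrm{SNR}>1$ and $s_n=O(\mathrm{SNR})$, then the power of the test $\psi_m(F^\circ)>z_\alpha$ tends to $1$ in the double limit.*

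This theorem assumes no block structure. It allows mixed memberships, and labels that are correlated with the degrees.

### 3.4 The sharp phase transition

The next test knows an upper bound $q$ on the number of communities, and nothing about $\theta$, $\pi$ or $H$.

1. Let $E^a$ be the scalar weight equal to $1$ on $\{a,a'\}$ and $0$ elsewhere. Let $\hat\Lambda_a$ be the least power of two that is at least $\max\{1,|\hat v_4(E^a)|^{1/4}\}$.
2. Put $J=\lceil\log m\rceil$. Consider all $q\times q$ weights for which the entries of $\hat\Lambda_a^{1/2}F_a$ are multiples of $1/J$ in $[-J,J]$.
3. Reject if $T_m(F)>m\sqrt{\max\{1,\hat v_m(F)\}}$ for one of these weights.

We call this the *adaptive RCC test*. For two balanced communities with given $(\kappa,\tau)$, we also use
$$
\Psi_m=\sum_{j=3}^m\frac{T_j(F^*)}{2j}\Big/\max\Big\{\frac1m,\ \sum_{j=3}^m\frac{\hat v_j(F^*)}{2j}\Big\}^{1/2}.
$$
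A test is *consistent* if, in the double limit, its power under $Q_\theta$ tends to $1$ and its size tends to $0$ under every sequence of $p_1$ models satisfying (C1)–(C2).

**Theorem 4** (Sharp phase transition).

- *(a) For at most $q$ communities, if $\liminf\lambda_n>1$, the adaptive RCC test is consistent.*
- *(b) For two balanced communities, if $\liminf\lambda_n\ge1$, the test $\Psi_m>(\log m)^{1/4}$ is consistent.*
- *(c) For two balanced communities, if $\limsup\lambda_n<1$, then $Q_\theta$ is contiguous to $P_\theta$. No test is consistent, even one that knows $\theta$.*

Applying (c) to subsequences shows that two balanced communities are detectable **if and only if** $\liminf\lambda_n\ge1$. It also shows that the constant $1$ in (a) cannot be lowered.

In a sparse network with two balanced communities, (2.2) reads
$$
\lambda_n=(1+o(1))\,\big\|\kappa^2(\mu\nu'+\nu\mu')+\tau^2e^\rho\eta\eta'\big\|+o(1).
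$$
The second term is the evidence carried by reciprocated edges. When it is negligible, the transition is at $\kappa^2(\|\mu\|\|\nu\|+\|\eta\|_1)=1$.

### 3.5 Optimal power below the transition

Consider two balanced communities, and write $\Gamma=\Gamma(F^*)$. Let $\mathcal L=dQ_\theta/dP_\theta$. This likelihood ratio involves $\theta$ and a sum over $2^n$ labelings.

Let $f_{ij}=\kappa(A^{10}_{ij}+A^{01}_{ij})+\tau A^{11}_{ij}$. For a cycle $\mathsf C$ of the complete graph, let $f^{\mathsf C}$ be the product of $f_{ij}$ over its edges. With $\chi(x)=\log(1+x)-x$, define
$$
\log\hat{\mathcal L}_m=\sum_{j=3}^m\frac{T_j(F^*)}{2j}+\sum_{|\mathsf C|\le m}\chi(f^{\mathsf C}).
$$
This statistic does not involve $\theta$.

**Theorem 5** (Optimality). *Suppose the network is sparse and $\limsup\lambda_n<1$.*

- *(a) In the double limit, $\hat{\mathcal L}_m-\mathcal L\to0$ in probability under both $P_\theta$ and $Q_\theta$. The sum of the two error probabilities of the test $\hat{\mathcal L}_m>1$ exceeds the minimum over all tests of $P_\theta$ against $Q_\theta$ by a vanishing amount.*
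- *(b) Suppose also that $\kappa,\tau\to0$ and that $-\tfrac12\log\det(I_n-\Gamma)-\tfrac14\operatorname{tr}\Gamma^2\to\sigma^2>0$. For even $m$, the test $\Psi_m>z_\alpha$ has asymptotic size at most $\alpha$ under every null satisfying (C1)–(C2). Its power tends to $\Phi(\sigma-z_\alpha)$ in the double limit. This is the limiting power of the level-$\alpha$ Neyman–Pearson test.*

Part (a) includes networks with bounded degrees, where no node parameter can be estimated consistently.

**Remark 2** (Consequence for reciprocity). Suppose that the $\alpha_i,\beta_i$ are bounded, $d=ne^\gamma\to\infty$, $\rho\to\infty$ and $e^{\rho+\gamma}\to0$. Under $P_\theta$, the estimator of FJTY has error $O_P(e^{-\rho/2}/d)$ by their Theorems 1 and 5. Now take $\kappa^2=c/d$ with $c$ small, and $\tau=2\kappa/(1+\kappa^2)$. Given the labels, every dyad has reciprocity $\rho-\log(1+\kappa^2)$. By Theorem 4(c), the estimator still concentrates around $\rho$. So communities that no test can detect consistently may bias it by an unbounded number of standard errors.

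## 4 Proofs

It suffices to prove each claim along subsequences, and we pass to them freely. In Sections 4.1–4.3, constants attached to cycles of length $m$ may depend on $m$.

### 4.1 Basic bounds

Put $L_a=\max\{1,\delta\|u^a\|_1\}$ and $N_a=L_aL_{a'}$. Two vectors control all our estimates:
$$
\phi=\sum_au^a/\sqrt{\Lambda_a},\qquad \omega=\sum_au^a/L_a.
$$
For $i\ne j$,
$$
\|\phi\|\le3,\quad \|\phi\|_\infty\to0,\quad\|\omega\|\to0,\quad \Omega^a_{ij}\asymp M^a_{ij}\le\min\{C,\ \Lambda_a\phi_i\phi_j,\ N_a\omega_i\omega_j\}. \tag{4.1}
$$
Only the claim about $\|\omega\|$ needs an argument. We have $\|u^a\|^2\le\|u^a\|_\infty\|u^a\|_1\le(\epsilon_n/\delta)\sqrt{\Lambda_a}L_a$. This gives $\|u^a\|/L_a\to0$ both when $\Lambda_a=1$ and when $\Lambda_a=\|u^a\|^2$.

Since $\|\mu\|^2\ge c_0$, it follows that $L_{10},L_{01}\to\infty$. We may assume that $N_{11}$ either diverges or is bounded, and we call the latter the *thin case*. In the thin case, $\Lambda_{11}=1$ eventually and $M^{11}_{ij}\le C\omega_i\omega_j$. Whenever $N_a\to\infty$, eventually $N_a=\delta^2\|u^a\|_1\|u^{a'}\|_1$.

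For $n\times n$ matrices, let $\mathrm{Cyc}(X_1,\dots,X_m)=\sum_{(dist)}\prod_tX_t(i_t,i_{t+1})$. Then
$$
|\mathrm{Cyc}(X_1,\dots,X_m)|\le\prod_t\|X_t\|_F. \tag{4.2}
$$
If $|X_t(i,j)|\le C\phi_i\phi_j$, the tuples with a repeated index contribute at most $C\sum_i\phi_i^4$ to the trace. Hence
$$
\mathrm{Cyc}(X_1,\dots,X_m)=\operatorname{tr}(X_1\cdots X_m)+o(1). \tag{4.3}
$$

**Lemma 2.** *We have $\|\Gamma(F,\tilde F)\|_F\le C|F||\tilde F|$. If $\Lambda_a>1$, then $\Lambda_a\|F_a\|^2\le C\|\Gamma(F)\|$. Hence $|F|^2\le C\|\Gamma(F)\|+\max_a\|F_a\|^2$.*

*Proof.* The first claim follows from $|\Sigma^{ab}_{ij}|\le\sqrt{\Lambda_a\Lambda_b}\,\phi_i\phi_j$. For the second, compress each block of $\Gamma(F)$ to the direction of the vectorized identity matrix. This gives a nonnegative $n\times n$ matrix with entries proportional to $\mathbb E\|G_{ij}\|_F^2$, computed under $P_\theta$. By Cauchy–Schwarz,
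$$
\mathbb E\|G_{ij}\|_F^2\ge K_{ij}\sum_a\Omega^a_{ij}\|F_a\|_F^2.
$$
If $\Lambda_a>1$, the off-diagonal part of $M^a$ has norm at least $(1-\epsilon_n^2)\Lambda_a$. ∎

For a cycle $\mathsf C$, let $Y_{\mathsf C}$ be the trace of the product of the $G_{ij}$ around it. It does not depend on the starting point or the direction, so $S_m=2m\sum_{|\mathsf C|=m}Y_{\mathsf C}$. Distinct cycles give orthogonal variables. Since $(\operatorname{tr}X)^2=\operatorname{tr}(X\otimes X)$, (4.3) gives, under $P_\theta$,
$$
\operatorname{Var}S_m(F)=2m\operatorname{tr}\Gamma(F)^m+o(|F|^{2m}). \tag{4.4}
$$

**Lemma 3.** *Work under $P_\theta$ with $|F|=O(1)$. Fix $r$, and consider tuples $(\mathsf C_1,\dots,\mathsf C_r)$ of cycles of bounded length. The sum of $|\mathbb E\,Y_{\mathsf C_1}\cdots Y_{\mathsf C_r}|$ over tuples whose union has a node of degree at least $3$ tends to $0$. If $\max_a\|F_a\|\to0$, the same holds for tuples in which some cycle occurs at least three times.*

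*Proof.* Expand the traces into entries. An edge used once makes the expectation zero. An edge $ij$ used $k\ge2$ times contributes at most $C\phi_i\phi_j\max_a\|F_a\|^{k-2}$. There are finitely many overlap patterns. For each one, summing $\prod\phi_i\phi_j$ over the placements of the union graph gives at most $\prod_x\sum_i\phi_i^{\deg(x)}$, where $x$ runs over its nodes. All degrees are at least $2$, and a degree of at least $3$ gives a factor $o(1)$. ∎

### 4.2 Decomposition of a residual

Call the split *good* if $\sum_{k\in B}u^a_k\le2L_a$ for every reference set $B$ and every $a$. Each sum has mean at most $L_a$ and variance at most $\|u^a\|^2=o(L_a^2)$. So the split is good with probability tending to $1$.

Fix a type $b$, a reference set $B$, and distinct $i,j\in I$. Abbreviate $u=u^b$, $v=u^{b'}$, $L=L_b$, $L'=L_{b'}$, $N=LL'$ and $M=u_iv_j$. Drop the indices from $U,V,D$. Then $D$ is the sum of six parts:
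$$
\begin{aligned}
D^{\rm x}&=W^b_{ij}U-W^{00}_{ij}V,\\
D^{\rm lr}&=\textstyle\sum_{k,\ell\in B}\big(\Omega^b_{ij}W^{00}_{ik}A^b_{\ell k}W^{00}_{\ell j}-K_{ij}W^b_{ik}A^{00}_{\ell k}W^b_{\ell j}\big),\\
D^{\rm l}&=\textstyle\sum_{k,\ell\in B}\big(\Omega^b_{ij}W^{00}_{ik}A^b_{\ell k}K_{\ell j}-K_{ij}W^b_{ik}A^{00}_{\ell k}\Omega^b_{\ell j}\big),\\
D^{\rm r}&=\textstyle\sum_{k,\ell\in B}\big(\Omega^b_{ij}K_{ik}A^b_{\ell k}W^{00}_{\ell j}-K_{ij}\Omega^b_{ik}A^{00}_{\ell k}W^b_{\ell j}\big),\\
D^{\rm o}&=\textstyle\sum_{k,\ell\in B}\big(\Omega^b_{ij}K_{ik}W^b_{\ell k}K_{\ell j}-K_{ij}\Omega^b_{ik}W^{00}_{\ell k}\Omega^b_{\ell j}\big),\\
D^{\rm s}&=\mathbb E_*D.
\end{aligned}
$$

**Lemma 4.** *For a good split, $\mathbb E_*(D^\bullet)^2\le CMN^2g^\bullet_{ij}$, where $g^\bullet_{ij}$ is given in the table.*

| Part | $g^\bullet_{ij}$ | End $i$ | End $j$ |
|---|---|---|---|
| x | $1$ | noisy | noisy |
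| lr | $1/N$ | noisy | noisy |
| l | $\omega_j$ | noisy | quiet |
| r | $\omega_i$ | quiet | noisy |
| o | $\omega_i\omega_j$ | quiet | quiet |
| s | $s_n^2\phi_i\phi_j$ | signal | signal |

The last two columns are labels for use in Section 4.3.

*Proof.* We use $u_i\le L\omega_i$, $v_j\le L'\omega_j$, $\|\omega\|_\infty\le1$ and (4.1).

For part x, $U\le\sum_{k,\ell\in B}A^b_{\ell k}$ gives $\mathbb E_*U^2\le CN^2$. Also $V\le(\sum_kA^b_{ik})(\sum_\ell A^b_{\ell j})$ gives
$$
\mathbb E_*V\le CMN,\qquad \mathbb E_*V^2\le CMN(1+u_iL')(1+v_jL)\le CMN^2. \tag{4.5}
$$
The dyad $ij$ is independent of $U$ and $V$, so the bound follows.

For part lr, different pairs $(k,\ell)$ give orthogonal terms. The second moment is at most $C(M^2N+MN)$.

For part l, different $k$ give orthogonal terms. The second moment is at most
$$
CM^2\sum_{k\in B}(v_k^2L^2+v_kL)+C\sum_{k\in B}u_iv_k(v_jL)^2.
$$
Since $Mv_k=(u_iv_k)v_j\le Cv_j$, this is at most $C(Mv_jL'L^2+M^2N)\le CMN^2\omega_j$. Part r is symmetric.

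For part o, different dyads $\{k,\ell\}$ give orthogonal terms. The second moment is at most
$$
CM^2\sum_{k\ne\ell\in B}(u_\ell v_k+u_\ell^2v_k^2)\le CM^2N\le CMN^2\omega_i\omega_j.
$$

For part s, (3.1) gives $|D^{\rm s}|\le CMN\|h^b\|_\infty$, and $M\|h^b\|_\infty^2\le s_n^2\phi_i\phi_j$. ∎

In the rest of this subsection, $\mathbb E$ averages over the split and the data given $i,j\in I$. Every $o(\cdot)$ is uniform in $i,j$. The ratio $\bar M^b_{ij}$ is a weighted average of the numbers
$$
M^b_{ij}\,\frac{(1+h^b_{ik})(1+h^b_{\ell j})}{1+h^b_{\ell k}},\quad\text{with weights } K_{ik}K_{\ell k}K_{\ell j}\widetilde\Omega^b_{\ell k}, \tag{4.6}
$$
over distinct $k,\ell\notin\{i,j\}$. Hence $|\bar M^b_{ij}-M^b_{ij}|\le CM^b_{ij}\|h^b\|_\infty$.

**Lemma 5.** *Suppose $N\to\infty$, and let $Z=\sum_{k,\ell\in B}A^b_{\ell k}$. Then $\bar U\asymp\mathbb EZ\asymp N$. The variances of $Z$ and $U$ are $o(N^2)$, and so is $\mathbb E(\hat U-\bar U)^2$. Moreover,*
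$$
\operatorname{Var}V=o(MN^2),\qquad \operatorname{Var}D^{\rm s}=o(M^2N^2\|h^b\|_\infty^2).
$$

*Proof.* Excluding $k=\ell$ and the nodes $i,j$ changes $\delta^2\sum u_\ell v_k$ by $O(N\|\omega\|)$. So $\mathbb EZ\asymp N$. Also $c_0^2\mathbb EZ\le\bar U\le\mathbb EZ$.

Each of $Z,U,V,D^{\rm s}$ is a sum over pairs $(k,\ell)$, and terms with disjoint pairs are independent. For $Z$ and $U$, pairs sharing two nodes contribute at most $CN$ to the variance. Pairs sharing one node contribute at most
$$
C(\|u\|L'+\|v\|L)^2\le CN^2\|\omega\|^2.
$$
For $D^{\rm s}$ the same bounds hold with the extra factor $M^2\|h^b\|^2_\infty$. For $V$ the two contributions are at most $CMN$ and
$$
CM\big(v_jL'L^2+u_iLL'^2+MN\|u\|\|v\|\big)\le CMN^2\|\omega\|.
$$
Finally, with $U$ and $Z$ computed on the pilot set, $|\hat U-\bar U|\le|U-\bar U|+|Z-\mathbb EZ|$ once $\bar U\ge1$. ∎

Fix a fold $t$. Let $\mathcal E_t$ be the event that $\max\{1,\sum_{k,\ell\in B^\circ_t}A^b_{\ell k}\}\ge cN_b$ for every $b$. For small $c$, its probability tends to $1$. This follows from Lemma 5 if $N_b\to\infty$, and is trivial if $N_b$ is bounded. For a type $a$, set
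$$
w^{ab}_{ij}=1_{\mathcal E_t}\,\frac{1_{a=b}-\hat\Omega^a_{ij}}{\sqrt{\Lambda_a}}\,\frac{N_b}{\hat U^b_{ij}},\qquad r^\bullet_{ij}=\sum_bw^{ab}_{ij}\,\frac{D^{b,\bullet}_{ij}(B_t)}{N_b}.
$$
On $\mathcal E_t$, the six parts $r^\bullet$ add up to $R^{a,t}/\sqrt{\Lambda_a}$.

The $w^{ab}_{ij}$ are bounded. For a good split, $(\hat\Omega^a_{ij})^2\le\hat M^a_{ij}$ and (4.5) give
$$
\mathbb E_*(w^{ab}_{ij})^2\le Cy^{ab}_{ij},\quad\text{where } y^{ab}_{ij}=\frac{1_{a=b}+M^a_{ij}}{\Lambda_a}\ \text{ satisfies }\ y^{ab}_{ij}M^b_{ij}\le C\phi_i\phi_j. \tag{4.7}
$$
Given the split, $w$ is independent of $D$. So Lemma 4 yields
$$
\mathbb E_*(r^\bullet_{ij})^2\le C\phi_i\phi_jg^\bullet_{ij}\ \ (\bullet\ne{\rm lr}),\qquad \mathbb E_*(r^{\rm lr}_{ij})^2\le C\min\{\phi_i\phi_j,\ \omega_i\omega_j\}. \tag{4.8}
$$

**Lemma 6.** *We have $|\Delta^a_{ij}|\le Cs_n\sqrt{\Lambda_a}\,\phi_i\phi_j$. With expectations restricted to good splits, and with $e_{ij}=o(1)\phi_i\phi_j+C\omega_i\omega_j$,*
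$$
\mathbb E\big(r^{\rm x}_{ij}-W^a_{ij}/\sqrt{\Lambda_a}\big)^2\le e_{ij},\qquad \mathbb E\big(r^{\rm s}_{ij}-\Delta^a_{ij}/\sqrt{\Lambda_a}\big)^2\le s_n^2\phi_i\phi_je_{ij}.
$$

*Proof.* Drop the subscripts $ij$. From $\sum_bA^b=1-A^{00}$ and $\sum_b\bar M^b=1/\bar K-1$ we get
$$
\sum_b(1_{a=b}-\bar\Omega^a)(A^b-A^{00}\bar M^b)=A^a-\bar\Omega^a.
$$
Let $\bar w^{ab}=\Lambda_a^{-1/2}(1_{a=b}-\bar\Omega^a)N_b/\bar U^b$. The centered part and the mean of this identity are
$$
\frac{W^a}{\sqrt{\Lambda_a}}=\sum_b\bar w^{ab}\,\frac{W^b\bar U^b-W^{00}\bar V^b}{N_b}, \tag{4.9}
$$
$$
\frac{\Delta^a}{\sqrt{\Lambda_a}}=\sum_b\bar w^{ab}\,\frac{\mathbb ED^{b,\rm s}}{N_b}=\sum_b\frac{1_{a=b}-\bar\Omega^a}{\sqrt{\Lambda_a}}\,K(\widetilde\Omega^b-\bar M^b). \tag{4.10}
$$
The square of the $b$-th term of (4.10) is at most $Cy^{ab}M^bs_n^2\phi_i\phi_j$. With (4.7), this proves the first claim.

Suppose that all $N_b\to\infty$. With $V^b$ computed on the pilot set,
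$$
\hat M^b-\bar M^b=\big[(V^b-\bar V^b)-\bar M^b(\hat U^b-\bar U^b)\big]/\hat U^b.
$$
By Lemma 5, its second moment on $\mathcal E_t$ is $o(M^b)$. Also,
$$
|\hat\Omega^a-\bar\Omega^a|\le|\hat M^a-\bar M^a|+\bar M^a\sum_b|\hat M^b-\bar M^b|.
$$
Using Lemma 5 again for $\hat U^b$, we obtain $\mathbb E(w^{ab}-\bar w^{ab})^2=o(y^{ab})$, while $(\bar w^{ab})^2\le Cy^{ab}$.

Now compare $r^{\rm x}$ and $r^{\rm s}$ with (4.9) and (4.10), term by term. First replace $w$ by $\bar w$, using Lemma 4 and conditional independence. Then replace $U,V,D^{\rm s}$ by their means, using Lemma 5. The mean squared errors are $o(y^{ab}M^b)$ and $o(y^{ab}M^bs_n^2\phi_i\phi_j)$, as required.

In the thin case, consider first the terms with $a=11$ or $b=11$. On both sides of the comparison, their second moments are at most $CM^{11}$ for part x and $Cs_n^2\phi_i\phi_jM^{11}$ for part s. This suffices because $M^{11}\le C\omega_i\omega_j$. For the other terms, the preceding argument needs only $\mathbb E(\hat M^{11}-\bar M^{11})^2=o(1)$, which follows from (4.5). ∎

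### 4.3 Proof of Theorem 1

By multilinearity in $F$, the first claim reduces to the following statement for fixed types $a_1,\dots,a_m$:
$$
\mathrm{Cyc}(R^{a_1,1},\dots,R^{a_m,m})=\mathrm{Cyc}(W^{a_1},\dots,W^{a_m})+\operatorname{tr}(\Delta^{a_1}\cdots\Delta^{a_m})+o_P\Big(s_n^m\prod_t\sqrt{\Lambda_{a_t}}\Big).
$$
Here the residuals are set to zero outside $I$.

Divide by $\prod_t\sqrt{\Lambda_{a_t}}$ and condition on a good split. On $\bigcap_t\mathcal E_t$, the left side is a sum of $6^m$ terms $\mathrm{Cyc}(r_1^{\bullet_1},\dots,r_m^{\bullet_m})$, where $r_t$ belongs to fold $t$ and type $a_t$. Fix one term, and call it $X$.

*Step 1: a bound for every term.* Label the two ends of each edge of the cycle as in the table. Give an end at node $i$ the factor
$$
\phi_i\ \ \text{(noisy)},\qquad \phi_i\omega_i\ \ \text{(quiet)},\qquad s_n\phi_i^2\ \ \text{(signal)}.
$$
By (4.8), the second moment of an edge is at most $C$ times the product of its two factors. Let $\xi_t(i)$ be the product of the two factors that meet at position $t$. Call a position *pinned* if one of these two ends is noisy, and *free* otherwise.

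Two summands of $X$ are orthogonal unless they place the same set of nodes at the pinned positions. There are two cases to check.

- A factor of kind x has conditional mean zero in its own dyad. Only factors of kind x involve dyads inside $I$.
- A factor of kind l, r or lr in fold $t$, with a noisy end at $i$, has conditional mean zero in the dyads between $i$ and $B_t$. In the other summand only the factor of fold $t$ can involve those dyads. That factor is of the same kind, so it involves them only if it also has a noisy end at $i$.

Group the summands by the ordered tuple of pinned nodes. Each group is then orthogonal to all but at most $m!$ groups. Within a summand the $m$ factors are independent. Minkowski's inequality within each group gives
$$
\mathbb E_*X^2\le m!\sum_{\rm pinned}\Big(\sum_{\rm free}\prod_t\big[\mathbb E_*r_t^{\bullet_t}(i_t,i_{t+1})^2\big]^{1/2}\Big)^2, \tag{4.11}
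$$
and therefore
$$
\mathbb E_*X^2\le C\prod_{t\ \rm pinned}\Big(\sum_i\xi_t(i)\Big)\prod_{t\ \rm free}\Big(\sum_i\sqrt{\xi_t(i)}\Big)^2.
$$

*Step 2: mixed terms vanish.* Take out the powers of $s_n$, whose product is at most $s_n^{2m}$. A position then contributes as follows.

| Ends that meet | Contribution | Order |
|---|---|---|
| noisy, noisy | $\sum\phi_i^2$ | $O(1)$ |
| signal, signal | $(\sum\phi_i^2)^2$ | $O(1)$ |
| noisy, signal | $\sum\phi_i^3$ | $o(1)$ |
| noisy, quiet | $\sum\phi_i^2\omega_i$ | $o(1)$ |
| quiet, quiet | $(\sum\phi_i\omega_i)^2$ | $o(1)$ |
| quiet, signal | $(\sum\phi_i^{3/2}\omega_i^{1/2})^2$ | $o(1)$ |

The orders follow from (4.1) and Cauchy–Schwarz. So $X=o_P(s_n^m)$ unless all ends are noisy or all ends are signal.

*Step 3: all ends noisy.* Split each $r_t^{\rm x}$ into $W^{a_t}/\sqrt{\Lambda_{a_t}}$ and an error. Both have conditional mean zero in their own dyad, so (4.11) applies to each resulting term. All positions are pinned. By (4.2), the second moment of a term is at most $m!\prod_t\|\Theta_t\|_F$, where $\Theta_t$ is the matrix of conditional second moments of its $t$-th factor.

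Always $\Theta_t(i,j)\le C\phi_i\phi_j$. For a factor of kind lr, $\|\Theta_t\|_F\le C\|\omega\|^2\to0$. For an error factor, Lemma 6 bounds the average of $\|\Theta_t\|_F^2$ over good splits by $C\sum_{i,j}\phi_i\phi_je_{ij}\to0$.

Only the product of the $W$'s remains, summed over $I$. Extending the sum to all nodes adds a term with conditional variance at most $C\sum_{i\notin I}\phi_i^2=O_P(\delta)$.

*Step 4: all ends signal.* By Lemma 6 and $\sum_{i\notin I}\phi_i^2=o_P(1)$,
$$
\big\|r_t^{\rm s}-\Delta^{a_t}/\sqrt{\Lambda_{a_t}}\big\|_F=o_P(s_n).
$$
Now (4.2) and (4.3) give the trace term. This proves the first claim.

*Step 5: the variance estimate.* On $\mathcal E_t$,
$$
\frac{\hat\Sigma^{ab,t}_{ij}}{\sqrt{\Lambda_a\Lambda_b}}=w^{ab}_{ij}\hat K_{ij}\,\frac{V^b_{ij}(B_t)}{N_b\sqrt{\Lambda_b}}.
$$
Decompose $V^b/\sqrt{\Lambda_b}$ in the same way as $D$. There is no part x. Parts lr, l, r and o were bounded in the proof of Lemma 4. By (4.5), part s obeys the bound of that lemma with $s_n=1$.

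The pilot factor $w\hat K$ satisfies (4.7). The proof of Lemma 6 also gives $\mathbb E[(\hat K-\bar K)^2;\mathcal E_t]=o(1)$. The same term-by-term comparison therefore shows that part s of the display differs from $\bar\Sigma^{ab}/\sqrt{\Lambda_a\Lambda_b}$ by $o_P(1)$ in Frobenius norm. Steps 1–4 now leave only the all-signal term, which proves the second claim.

Under the null, $\bar M^a=M^a$ off the diagonal by (4.6). This proves the last claim. ∎

### 4.4 Proofs of Theorems 2 and 3

*Theorem 2.* Suppose first that $|F|=O(1)$, $\max_a\|F_a\|\to0$, and $\operatorname{tr}\Gamma(F)^j\to g_j$ for each $j$. By Lemma 3, a mixed moment of $S_3,\dots,S_m$ is determined in the limit by tuples of node-disjoint cycles, each occurring exactly twice. Dropping the disjointness restriction in the products of their second moments costs $O(\sum_i\phi_i^4)$. What remains is Wick's formula, so
$$
S_3(F),\dots,S_m(F)\ \text{converge jointly to independent } N(0,2jg_j)\ \text{variables}. \tag{4.12}
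$$

The statistic $\psi_m$ does not change when $F$ is rescaled, so take $\|\Gamma(F)\|=1$. By Lemma 2, the assumptions above hold along subsequences, and $g_m\ge1$ for even $m$. Apply Theorem 1. The last sentence of the theorem also follows from Lemma 2. ∎

*Theorem 3.* Drop the type $10$ from the notation. Sparsity gives $K_{ij}\to1$ uniformly. So the normalized weights in (4.6) are within $o(1)$, in total variation, of weights proportional to $\widetilde\Omega_{\ell k}$ on all pairs. Hence
$$
\bar M_{ij}=\frac{(\widetilde\Omega\mathbf 1)_i(\widetilde\Omega'\mathbf 1)_j}{\mathbf 1'\widetilde\Omega\mathbf 1}+o(M_{ij}\|h\|_\infty).
$$
The terms of (4.10) that contain $\bar\Omega^a$ are $O(p_ns_n\phi_i\phi_j)$. The diagonal of $\widetilde\Omega$ minus the displayed rank-one matrix is $O(p_n)$. Thus $\Delta^{10}$ equals $\widetilde\Omega$ minus a rank-one matrix, up to an error of norm $o(s_n\sqrt\Lambda)$. This error is $o(\sigma_2)$ because $\sigma_1\asymp\Lambda$. By the Eckart–Young theorem, for even $m$,
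$$
\operatorname{tr}\Delta(F^\circ)^m\ge2\|\Delta^{10}\|^m\ge(2-o(1))\sigma_2^m.
$$

Under both the true and the fitted model, the covariance of $A^{10}_{ij}$ and $A^{01}_{ij}$ is $o(M_{ij})$. The variance of $A^{10}_{ij}$ is at most $(1+C\|h\|_\infty)\mu_i\nu_j$. So both $\operatorname{tr}\bar\Gamma(F^\circ)^m$ and $\operatorname{Var}(S_m)/(2m)$ are at most
$$
(2+o(1))(1+C\|h\|_\infty)^m\Lambda^m.
$$
If $\mathrm{SNR}\to\infty$, Theorem 1 gives $\psi_m\to\infty$ in probability. If SNR is bounded, then $\|h\|_\infty\to0$ and $\sigma_1\sim\Lambda$. In that case the ratio of the shift to the standard deviation is at least $(1-o(1))\mathrm{SNR}^m/\sqrt m$, and Chebyshev's inequality completes the proof. ∎

### 4.5 Proof of Theorem 4(a) and (b)

By Lemma 2 we may take $s_n=C\max\{1,\sqrt{\lambda_n}\}$, so that $\|H_a\|_\infty\le s_n/\sqrt{\Lambda_a}$. If $\lambda_n$ is bounded, then $\|H_a\|_\infty M^a_{ij}\le C\sqrt{M^a_{ij}/\Lambda_a}\le C\epsilon_n$. This verifies (C3) in that case.

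**Lemma 7.** *Under $Q_\theta$,*
$$
T_m(F)=S_m(F)+\operatorname{tr}\Gamma(F,F^*)^m+o_P(s_n^m|F|^m),\qquad \hat v_m(F)=\operatorname{tr}\Gamma(F)^m+o_P(|F|^{2m}).
$$
*Here $S_m$ is centered given the labels, and $\mathbb ES_m(F)^2$ is at most $q+o(1)$ times its value under $P_\theta$.*

*Proof.* Theorem 1 holds along every sequence of labelings, so we may apply it conditionally. Let $K_0$ and $\Omega_0^a$ be the dyad probabilities under $P_\theta$. By (C3), uniformly in the dyad and the labels,
$$
K/K_0\to1,\qquad \bar K/K_0\to1,\qquad |\bar\Omega^a-\Omega_0^a|\le CM^a(\|H_a\|_\infty+o(1))=o(\sqrt{M^a}).
$$

Suppose $N_b\to\infty$. By (4.6), $\bar M^b_{ij}/M^b_{ij}-1$ is a ratio. Its denominator is of order $\|u^b\|_1\|u^{b'}\|_1$, and its numerator is
$$
\sum_{k,\ell}K_{ik}K_{\ell k}K_{\ell j}M^b_{\ell k}\big(h^b_{ik}+h^b_{\ell j}+h^b_{ik}h^b_{\ell j}-h^b_{\ell k}\big).
$$
Replacing $K$ by $K_0$ in the numerator changes the ratio by $o(\|H_b\|_\infty)$. Given $z_i,z_j$, the brackets have mean zero, and brackets with disjoint pairs are independent. Counting overlapping pairs as in Lemma 5 gives
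$$
\mathbb E(\bar M^b_{ij}/M^b_{ij}-1)^2=o(\|H_b\|_\infty^2).
$$
In the thin case, $\|M^{11}\|_F\to0$, so type $11$ is negligible. From (4.10) and $\Sigma^{ab}=(1_{a=b}-\Omega_0^a)K_0M^b$, we conclude that
$$
\Big\|\Delta^a-\sum_b\Sigma^{ab}\circ h^b\Big\|_F=o_P(s_n\sqrt{\Lambda_a}),\qquad \|\bar\Sigma^{ab}-\Sigma^{ab}\|_F=o_P(\sqrt{\Lambda_a\Lambda_b}),
$$
where $\circ$ is the entrywise product. The second bound gives the claim about $\hat v_m$.

The mean over the labels of $\mathrm{Cyc}(\Sigma^{a_1b_1}\circ h^{b_1},\dots,\Sigma^{a_mb_m}\circ h^{b_m})$ is
$$
\operatorname{tr}(F^*_{b_1}\cdots F^*_{b_m})\,\mathrm{Cyc}(\Sigma^{a_1b_1},\dots,\Sigma^{a_mb_m}).
$$
Disjoint tuples are independent, so its variance is at most $Cs_n^{2m}\big(\prod_t\Lambda_{a_t}\big)\sum_i\phi_i^4$. Summing over the types and using (4.2)–(4.3) gives the claim about $T_m$.

Given the labels, $Y_{\mathsf C}$ is the top Hoeffding component of the same product centered at $\Omega_0$. So its second moment is at most that of the latter product. At dyad types $(x_1,\dots,x_m)$, the law of the dyads on $\mathsf C$ has density with respect to $P_\theta$ equal to
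$$
(1+o(1))\,\mathbb E_z\prod_t\big(1+H_{x_t}(z_t,z_{t+1})\big),\qquad H_{00}:=0.
$$
This expectation is the trace of a product of $q\times q$ stochastic matrices, so it is at most $q$. Distinct cycles remain orthogonal, and the last claim follows. ∎

*Part (a).* By Theorem 1 and Lemmas 2 and 7, $c\Lambda_a\le\hat\Lambda_a\le C\Lambda_a$ with probability tending to $1$, under both hypotheses. So the grid is one of at most $C$ nonrandom grids. The constants in this part do not depend on $m$.

Under a null, Theorem 1, (4.4) and Chebyshev's inequality show that each grid point causes rejection with probability at most $2/m+o(1)$. The limiting size is therefore at most $C(2J^2+1)^{2q^2}/m$, which tends to $0$.

Under $Q_\theta$, pad $F^*$ with zeros if there are fewer than $q$ communities. Lemma 2 gives $|F^*|/\sqrt{\lambda_n}\le C$. For large $m$, each possible grid thus contains a point $F$ with $|F-F^*/\sqrt{\lambda_n}|\le C/J$. For this point and even $m$, Lemma 2 gives
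$$
\operatorname{tr}\Gamma(F,F^*)^m\ge\lambda_n^{m/2}(1-C/J)^m,\qquad \operatorname{tr}\Gamma(F)^m\le C(1+C/J)^m.
$$
Since $\liminf\lambda_n>1$, the shift in Lemma 7 exceeds both the rejection threshold and the standard deviation by a factor that grows exponentially in $m$. So the power tends to $1$.

*Part (b).* Let $\varsigma_m^2=\sum_{j=3}^m\operatorname{tr}\Gamma^j/(2j)$. The entries of $\Gamma$ are nonnegative, so $\varsigma_m^2\ge\|\Gamma\|^m/(2m)$ for even $m$. Also $|F^*|^2\le C(1+\|\Gamma\|)$.

Under any null, the errors in Theorem 1 are therefore negligible relative to the denominator of $\Psi_m$. Chebyshev's inequality bounds the limiting size by $(\log m)^{-1/2}$.

Under $Q_\theta$, Lemma 7 gives $\Psi_m=(1+o_P(1))\varsigma_m+\zeta$, where $\mathbb E\zeta^2\le2+o(1)$. Moreover,
$$
\liminf_n\varsigma_m^2\ge\sum_{4\le j\le m,\ j\ \rm even}\frac1{2j}\ge c\log m.
$$
So the power tends to $1$. ∎

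### 4.6 Proofs of Theorem 4(c) and Theorem 5

We use the even-subgraph expansion of Aizenman, Lebowitz and Ruelle (1987). Expectations are now under $P_\theta$. We have $G_{ij}=f_{ij}-\bar f_{ij}$ with $\bar f_{ij}=\mathbb Ef_{ij}$, and $\Gamma_{ij}=\mathbb EG_{ij}^2$. Since $|F^*|=O(1)$,
$$
\Gamma_{ij}\le\mathbb Ef_{ij}^2\le C\phi_i\phi_j,\qquad \bar f_{ij}^{\,2}\le C\min\{1,p_n\}\phi_i\phi_j.
$$
By (C1), $|f_{ij}|\le1-c_0$. So $|G_{ij}|\le1-c_0/2$ for large $n$.

*Step 1: a linear alternative.* Given the labels, a dyad has density $1+z_iz_jG_{ij}/(1+z_iz_j\bar f_{ij})$ under $Q_\theta$. Let $Q^\circ$ be the model that uses $1+z_iz_jG_{ij}$ instead. The $\chi^2$-divergence between these two dyad laws is at most $C\bar f_{ij}^{\,2}\Gamma_{ij}$. By tensorization and joint convexity,
$$
\chi^2(Q_\theta\|Q^\circ)\le\exp(C\min\{1,p_n\})-1. \tag{4.13}
$$

*Step 2: contiguity.* Averaging over the signs gives
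$$
\mathcal L^\circ:=dQ^\circ/dP_\theta=\sum_{\mathsf E}G^{\mathsf E}.
$$
Here $\mathsf E$ runs over edge sets with all degrees even, and a superscript denotes the product over edges. These terms are orthogonal.

Fix $t>1$ with $t\limsup\lambda_n<1$. Every even edge set is an edge-disjoint union of cycles, and $\operatorname{tr}\Gamma^j\le\|\Gamma\|_F^2\lambda_n^{j-2}$. Hence
$$
\sum_{\mathsf E}t^{|\mathsf E|}\Gamma^{\mathsf E}\le\prod_{\mathsf C}(1+t^{|\mathsf C|}\Gamma^{\mathsf C})\le\exp\Big(\sum_{j\ge3}\frac{t^j\operatorname{tr}\Gamma^j}{2j}\Big)\le C. \tag{4.14}
$$
Thus $\mathbb E(\mathcal L^\circ)^2\le C$. Together with (4.13), this proves Theorem 4(c).

Assume sparsity from now on. Then (4.13) gives $\mathbb E|\mathcal L-\mathcal L^\circ|\to0$.

*Step 3: reduction to short cycles.* Let $\Pi_m(x)=\prod_{|\mathsf C|\le m}(1+x^{|\mathsf C|}G^{\mathsf C})$. For complex $y$ we have $|1+y|\le\exp(\operatorname{Re}y+|y|^2/2)$. Therefore
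$$
\max_{|x|=\sqrt t}\log|\Pi_m(x)|\le\sum_{j=3}^m\frac{t^{j/2}|S_j|}{2j}+\frac12\sum_{|\mathsf C|\le m}t^{|\mathsf C|}(G^{\mathsf C})^2.
$$
Since $\mathbb ES_j^2\le2j\operatorname{tr}\Gamma^j$, the right side has expectation bounded uniformly in $m$ and $n$. By Cauchy's estimate, the coefficients of $\Pi_m$ of degree above $m$ sum to $O_P(t^{-m/2})$, uniformly in $m$ and $n$. By (4.14), the same bound holds for the terms of $\mathcal L^\circ$ with $|\mathsf E|>m$.

Up to degree $m$, both expansions contain each collection of node-disjoint cycles exactly once. Every other term has a node of degree at least $3$ in its union graph. Lemma 3, applied to the square of their sum, shows that these terms are $o_P(1)$. Thus $\mathcal L-\Pi_m(1)\to0$ in probability in the double limit.

*Step 4: removing $\theta$.* We have
$$
\log\Pi_m(1)=\sum_{j=3}^m\frac{S_j}{2j}+\sum_{|\mathsf C|\le m}\chi(G^{\mathsf C}). \tag{4.15}
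$$
By Theorem 1, $T_j-S_j=o_P(1)$. Next,
$$
\sum_{|\mathsf C|\le m}\mathbb E(f^{\mathsf C}-G^{\mathsf C})^2=\sum_{|\mathsf C|\le m}\Big[\prod_{e\in\mathsf C}(\Gamma_e+\bar f_e^{\,2})-\Gamma^{\mathsf C}\Big]=O(p_n),
$$
and $\sum_{|\mathsf C|\le m}\mathbb E[(f^{\mathsf C})^2+(G^{\mathsf C})^2]=O(1)$. For $|x|,|y|\le1-c_0/2$ we have $|\chi(x)-\chi(y)|\le C|x-y|(|x|+|y|)$. By Cauchy–Schwarz,
$$
\log\hat{\mathcal L}_m-\log\Pi_m(1)=o_P(1).
$$
Since $\Pi_m(1)=O_P(1)$, this proves the convergence in Theorem 5(a) under $P_\theta$. The variables $\mathcal L$ are uniformly integrable, so it holds under $Q_\theta$ too.

The test $\mathcal L>1$ minimizes the sum of the two errors. The excess error of our test is the expectation of $|\mathcal L-1|$ over the event that the two tests disagree. On that event, $|\mathcal L-1|\le|\mathcal L-\hat{\mathcal L}_m|$. Uniform integrability now proves Theorem 5(a).

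*Step 5: the Gaussian case.* Suppose $\kappa,\tau\to0$. Pass to a subsequence along which $\operatorname{tr}\Gamma^j\to g_j$ for all $j$. Since $\operatorname{tr}\Gamma=0$, dominated convergence gives $\sigma^2=\sum_{j\ge3}g_j/(2j)$.

By Lemma 3, the variance of $\sum_{|\mathsf C|=j}(G^{\mathsf C})^2$ tends to $0$. Its mean tends to $g_j/(2j)$. Also $\chi(G^{\mathsf C})=-(1/2+o(1))(G^{\mathsf C})^2$ uniformly.

With (4.12), (4.15) and Step 3, it follows that $\log\mathcal L\to N(-\sigma^2/2,\sigma^2)$ under $P_\theta$. With Theorem 1, it also follows that
$$
\Psi_m-(\log\mathcal L+\sigma^2/2)/\sigma\to0
$$
in probability in the double limit, under both laws. By Le Cam's third lemma, $\log\mathcal L\to N(\sigma^2/2,\sigma^2)$ under $Q_\theta$. This gives both statements about power.

Finally, consider an arbitrary null sequence. If its $\|\Gamma\|$ is bounded, (4.12) shows that every limit of $\Psi_m$ is centered normal with variance at most $1$. If $\|\Gamma\|\to\infty$, the term $j=m$ dominates and Theorem 2 applies. So the asymptotic size is at most $\alpha$. ∎

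## 5 Discussion

The unknown node parameters of the $p_1$ model do not move the detection threshold for two balanced communities. In sparse networks they do not reduce the optimal power either.

The proofs never use the relation between $u^{11}$ and $(\mu,\nu)$. The results therefore also hold for the larger null model in which dyad $ij$ has reciprocity $\rho+\rho_i+\rho_j$. For the same reason, RCC does not test whether reciprocity is constant across nodes. Keeping only type $11$ gives the analogues of Theorems 1, 2, 4 and 5 for the $\beta$-model.

Several questions remain. The lower bound concerns two balanced communities. With many communities, particular alternatives can be detected below the Kesten–Stigum threshold by exhaustive search (Banks et al., 2016). In dense networks we find the threshold but not the exact optimal power, because the bound in (4.13) no longer tends to zero. Our results are asymptotic, and we have not studied the choice of $m$ and $\delta$ in finite samples. Finally, we do not treat alternatives in which dyads interact directly, such as exponential random graph models.
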